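\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\inter}{{\rm int}\,}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\title[Wellposedness and growth laws with discontinuous sources]
{On wellposedness and growth laws for\\ level-set mean curvature flow equations\\ with driving and discontinuous source terms}
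\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the birth and spread model of crystal growth, a level-set forced mean curvature flow equation whose source is the indicator function of a set $E$. We prove that the solution is unique for every Lipschitz set $E$, in every dimension. It is continuous and the comparison principle holds, except on components of $\pl E$ that are spheres of the critical radius, where both can fail. The convergence of the Trotter-Kato scheme follows. For squares and other regular polygons, we determine the asymptotic speed up to constant factors in the whole intermediate range of sizes, and we find its exact leading term at the onset of growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Problem and Background}
This paper is concerned with the equation
\[
{\rm(C)}\qquad
\begin{cases}
\displaystyle u_t-\left(\Div\left(\frac{Du}{|Du|}\right)+1\right)|Du|=c\mathbf 1_E &\text{in }\R^n\times(0,\infty),\\
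u(\cdot,0)=u_0&\text{on }\R^n,
\end{cases}
\]
where $n\ge2$, $c>0$, $E\subset\R^n$ is compact and $u_0\in C_c(\R^n)$. Giga, Mitake and Tran \cite{GMT} proposed it as a continuum version of the birth and spread model of two-dimensional nucleation \cite{OR}. The unknown is the height of a crystal surface. New layers are born on $E$ at the rate $c$, and the edge of each layer spreads with normal velocity $V=\kappa+1$. A ball of the critical radius $n-1$ is at rest under this law, while smaller balls shrink and larger ones expand. Formally, (C) is the limit of the Trotter-Kato scheme, which alternates birth and spreading.

Two basic questions were left open in \cite{GMT}. The first is whether (C) determines the crystal. Since $f=c\mathbf 1_E$ is discontinuous, the usual comparison theorem does not apply. The authors of \cite{GMT} therefore worked with the maximal solution. They pointed out that no uniqueness result was known even under the condition $(f_*)^*=f^*$, which suffices when the curvature term is absent. For the same reason, the convergence of the Trotter-Kato scheme remained heuristic.

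The second question is how fast the crystal grows when $E$ is not radially symmetric. The test case in \cite{GMT} is the square $[-d,d]^2$. The asymptotic speed is $0$ for $d<1/\sqrt2$ and $c$ for $d>1$. In between, the lower and upper limits of $u/t$ were shown to lie in $(0,c)$, but their size was not determined.

\subsection{Main results}
We call $E$ a \emph{Lipschitz set} if it is the closure of a bounded open set with Lipschitz boundary. It need not be connected. We denote by $\cS$ the union of those components of $\pl E$ which are spheres of radius $n-1$ and have $E$ on their inner side. Typically $\cS$ is empty. Solutions are understood in the viscosity sense, as recalled in Section \ref{sec:well}.

\begin{thm}\label{thm:main1}
Let $E\subset\R^n$ be a Lipschitz set and $u_0\in C_c(\R^n)$.
\begin{itemize}
\item[(i)] Problem {\rm(C)} has exactly one upper semicontinuous solution $u$. It is continuous on $(\R^n\setminus\cS)\times[0,\infty)$, and every solution agrees with it there.
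\item[(ii)] If $v$ is a subsolution, $w$ is a supersolution and $v(\cdot,0)\le u_0\le w(\cdot,0)$, then $v\le u$ and $u_*\le w$. In particular, $v\le w$ if $\cS=\emptyset$.
\item[(iii)] If $u_0=0$, then $u_*<u$ on $\cS\times(0,\tau)$ for some $\tau>0$. Thus the comparison principle holds if and only if $\cS=\emptyset$.
\end{itemize}
\end{thm}

We prove this through Theorem \ref{thm:general}, which covers a wider class of discontinuous sources. Some regularity of $E$ is needed: by Proposition \ref{prop:example}, the condition $(f_*)^*=f^*$ alone does not give uniqueness. Theorem \ref{thm:main1} also justifies the derivation of the model.

\begin{cor}\label{cor:TK}
In the setting of Theorem \ref{thm:main1}, the Trotter-Kato approximation \eqref{TK} converges to $u$ locally uniformly in $(\R^n\setminus\cS)\times[0,\infty)$.
\end{cor}

We turn to the second question. For $u_0=0$, define the normalized lower and upper asymptotic speeds by
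\[
\gam^-:=\inf_{R>0}\liminf_{t\to\infty}\inf_{|x|\le R}\frac{u(x,t)}{ct},\qquad
\gam^+:=\limsup_{t\to\infty}\sup_{x\in\R^n}\frac{u(x,t)}{ct}.
\]
The next theorem is obtained from Propositions \ref{prop:1}--\ref{prop:4}.

\begin{thm}\label{thm:main2}
Let $E\subset\R^2$ be a regular $N$-gon with inradius $d$. Set $a=\pi/N$, and assume that $\cos a<d<1$.
\begin{itemize}
\item[(i)] There is $C>0$ depending only on $N$ such that
\[
\frac1C\,\frac{d-\cos a}{\sqrt{1-d}}\le\frac{\gam^\pm}{1-\gam^\pm}\le C\,\frac{d-\cos a}{\sqrt{1-d}}.
\]
\item[(ii)] As $d\downarrow\cos a$,
\[
\gam^\pm=\frac{2\cos^2a}{(a+\sin a\cos a)\sin a}\,(d-\cos a)+O\big((d-\cos a)^{3/2}\big).
\]
\end{itemize}
\end{thm}

For the square $[-d,d]^2$, growth therefore sets in according to the law
\[
\gam^\pm=\frac{4}{\pi+2}\,(\sqrt2\,d-1)+O\big((\sqrt2\,d-1)^{3/2}\big),
\]
while $1-\gam^\pm$ is of exact order $\sqrt{1-d}$ as $d\uparrow1$.

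The proof of Theorem \ref{thm:main1} has three steps. We first compare the maximal solution with a copy of the minimal one, displaced along a vector field pointing into $E$. This gives a one-sided estimate for a time which does not depend on the data. The estimate traps any jump between Lipschitz graphs, and the strong maximum principle then shows that the jump extends along a smooth closed hypersurface of mean curvature one. By Alexandrov's theorem this is a sphere. Finally, a jump can be created on such a sphere only if the source jumps along all of it. For Theorem \ref{thm:main2}, we construct barriers whose level curves switch from expanding arcs to shrinking arcs exactly on $\pl E$.

We close this introduction with related work. First order equations with discontinuous sources were studied by Giga and Hamamuki \cite{GH}. Displacement along a transversal direction goes back to Soner \cite{So}. Soravia \cite{S} treated degenerate elliptic equations with data discontinuous across Lipschitz hypersurfaces, and De Zan and Soravia \cite{DS} treated curvature flow with a discontinuous driving force. These results give uniqueness among solutions which already have a continuity property. For (C) that property is the main difficulty, and by Theorem \ref{thm:main1}(iii) it depends on the global geometry of $E$. The closest work is that of Hamamuki and Misu \cite{HM}, who proved weak comparison and uniqueness results for equations of this type by a scaling argument adapted to star-shaped sources. Our use of a ball of displacements with variable radius is in the spirit of Caffarelli \cite{Ca}. For continuously differentiable sources, the existence of the asymptotic speed is due to Giga, Mitake, Ohtsuka and Tran \cite{GMOT}, who also give numerical results. Large time profiles in special cases are obtained in \cite{GMT2}. We know of no earlier sharp estimate of the speed for polygons of intermediate size.

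\section{Wellposedness}\label{sec:well}
\subsection{Setting and a general theorem}
Let $f:\R^n\to\R$ be bounded with compact support. We consider
\begin{equation}\label{eq}
u_t+H(Du,D^2u)=f(x)\quad\text{in }\R^n\times(0,\infty),
\end{equation}
where $H(p,X)=-\tr[\sig(p)X]-|p|$ and $\sig(p)=I-p\otimes p/|p|^2$. Upper and lower stars denote semicontinuous envelopes. A \emph{subsolution} is an upper semicontinuous function on $\R^n\times[0,\infty)$ such that $\phi_t+H_*(D\phi,D^2\phi)\le f^*$ wherever a smooth $\phi$ touches it from above at a positive time. \emph{Supersolutions} are defined symmetrically with $H^*$ and $f_*$. We call $u$ a \emph{solution} with data $u_0$ if $u^*$ is a subsolution, $u_*$ is a supersolution and $u^*(\cdot,0)\le u_0\le u_*(\cdot,0)$. On each strip $\R^n\times[0,T]$, all these functions are assumed to be bounded, and independent of $x$ outside a ball.

We write $x=(x',x_n)$. For functions of $x'$, set
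\[
\cM[w]:=\Delta w-\frac{D^2w\,Dw\cdot Dw}{1+|Dw|^2}+\sqrt{1+|Dw|^2}.
\]
The following facts are standard. See \cite{G} and \cite[Section 2]{GMT} for the first three, and \cite[Chapter VI]{LSU} for the last.
\begin{itemize}
\item[(K1)] Let $v$ be a subsolution with source $f_1$ and $w$ a supersolution with source $f_2$. If $f_1^*\le(f_2)_*$ and $v(\cdot,0)\le w(\cdot,0)$, then $v\le w$.
\item[(K2)] If $f$ and $u_0$ are Lipschitz and supported in $B(0,R)$, there is a unique solution. It is continuous and vanishes for $|x|\ge R+t$.
\item[(K3)] Let $Z$ be a subsolution with $f=0$, let $s\in\R$, and let $\phi(x',t)$ be smooth. If $\{Z\ge s\}$ lies locally in $\{x_n\le\phi\}$, then $\phi_t\le\cM[\phi]$ at contact points. If $Z$ is a supersolution with $f=0$ and $\{Z\le s\}$ lies locally in $\{x_n\ge\phi\}$, then $\phi_t\ge\cM[\phi]$ at contact points.
\item[(K4)] Let $A(p)$ be positive definite, and let $A,B$ be smooth and constant for large $|p|$. Let $D$ be a ball and $w_0$ a Lipschitz function on $\ol D$. Then
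\begin{equation}\label{quasi}
w_t=\tr[A(Dw)D^2w]+B(Dw)
\end{equation}
has a solution in $C(\ol D\times[0,\infty))\cap C^\infty(D\times(0,\infty))$ which equals $w_0$ on the parabolic boundary.
\end{itemize}

Let $g$ be bounded with compact support. Take Lipschitz functions $f^k\downarrow f^*$ and $g^k\downarrow g^*$ supported in a fixed ball. The corresponding solutions $u^k$ decrease to a subsolution $u^+=u^+[g]$ with $u^+(\cdot,0)=g^*$. By (K1), it is the largest subsolution with initial values at most $g^*$. Likewise, $f_k\uparrow f_*$ and $g_k\uparrow g_*$ give solutions $u_k$ which increase to the smallest supersolution $u^-=u^-[g]$ with initial values at least $g_*$. We have $u^-(\cdot,0)=g_*$, $u^-\le u^+$ and
\begin{equation}\label{contraction}
\sup|u^\pm[g]-u^\pm[\tilde g]|\le\sup|g-\tilde g|.
\end{equation}

Our first assumption says that $f$ cannot drop abruptly in a cone of directions.
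\begin{itemize}
\item[(A1)] There are $b\in C_c^\infty(\R^n,\R^n)$ and $\eta,L,\del_0>0$ such that
\begin{equation}\label{cone}
f^*(x)\le f_*(x+\del q)+L\del\quad\text{for }x\in\R^n,\ |q-b(x)|\le\eta,\ 0<\del<\del_0.
\end{equation}
\end{itemize}
A sphere $\Gam$ of radius $n-1$ with outer normal $\nu_\Gam$ is called \emph{critical} if
\begin{equation}\label{critical}
\inf_\Gam f^*>\sup_\Gam f_*\qquad\text{and}\qquad b\cdot\nu_\Gam<0\ \text{ on }\Gam.
\end{equation}
\begin{itemize}
\item[(A2)] There are finitely many critical spheres $\Gam_i=\pl B_i$, possibly none, and they are pairwise disjoint.
\end{itemize}

\begin{thm}\label{thm:general}
Assume {\rm(A1)} and {\rm(A2)}. Let $u_0\in C_c(\R^n)$ and $u^\pm=u^\pm[u_0]$. Then $(u^+)_*=u^-$ and $(u^-)^*=u^+$. Moreover, $u^+(x,t)=u^-(x,t)$ whenever $x\notin\bigcup_i\Gam_i$.
\end{thm}

The proof proceeds by time steps of fixed length, so we must allow data with jumps. The closed balls $\ol B_i$ are disjoint. Let $\cX$ be the class of functions
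\[
g=g_0+\sum_i j_i\mathbf 1_{\ol B_i},
\]
where $g_0\in C_c(\R^n)$, $j_i\ge0$, and $g_0$ is constant on $\Gam_i$ whenever $j_i>0$. Let $\cX_0$ be the subclass in which $g_0$ is smooth, and is constant near $\Gam_i$ whenever $j_i>0$. With respect to uniform convergence with supports in a common ball, $\cX$ is closed and $\cX_0$ is dense in $\cX$.

We decrease $\eta$ so that $b\cdot\nu_{\Gam_i}<-2\eta$ on each $\Gam_i$. Then $x+\del q\in B_i$ for $x\in\ol B_i$, $|q-b(x)|\le\eta$ and small $\del>0$. Hence every $g\in\cX_0$ satisfies \eqref{cone} in place of $f$, with the same $b,\eta$ and with $L,\del_0$ depending on $g$.

Until the end of Section \ref{subsec:jump}, we fix $g\in\cX_0$ and write $u^\pm=u^\pm[g]$.

\begin{lem}\label{lem:time}
The functions $u^\pm$ are Lipschitz in $t$, uniformly in $x$. There is $M>0$ such that, for every $t_0>0$, the functions
\[
(x,\tau)\mapsto u^+(x,t_0)-M\tau,\qquad (x,\tau)\mapsto u^-(x,t_0)+M\tau
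\]
are a subsolution and a supersolution, respectively, with $f=0$.
\end{lem}
\begin{proof}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $z_i$ be the center of $B_i$. For large $k$ take
\[
g^k(x)=g_0(x)+\sum_ij_i\chi\big(k(|x-z_i|-n+1)\big).
\]
In a transition shell, $g^k=\omega(r)$ with $r=|x-z_i|$, and
\[
H(Dg^k,D^2g^k)=|\omega'|\Big(\frac{n-1}r-1\Big)=O(k)\,O(1/k).
\]
Note that $\omega''=0$ wherever $\omega'=0$. Elsewhere $g^k$ has the same derivatives as $g_0$. Therefore $g^k\pm Ct$ are barriers with $C$ independent of $k$, and (K1) gives $|u^k(x,t+s)-u^k(x,t)|\le Cs$. This proves the Lipschitz bound for $u^+$. For $u^-$, use $\chi(\cdot+1)$ instead of $\chi$.

Suppose that $u^+(\cdot,t_0)-\phi$ has a strict local maximum at $x_0$. Then $u^+-\phi-(t-t_0)^2/\ep$ has local maximum points tending to $(x_0,t_0)$ as $\ep\to0$, and $2|t-t_0|/\ep\le C$ at these points. Thus $H_*(D\phi,D^2\phi)(x_0)\le M:=C+\sup|f|$. The argument for $u^-$ is the same.
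\end{proof}

\subsection{A one-sided estimate}
The next estimate requires no continuity of $u^\pm$ in $x$.

\begin{prop}\label{prop:shift}
There are $T_0>0$, depending only on $n,b,\eta$, and $L',\del_1>0$ such that
\begin{equation}\label{shift}
u^+(x,t)\le u^-(x+\del q,t)+L'\del
\end{equation}
for all $x\in\R^n$, $0\le t<T_0$, $|q-b(x)|\le\eta/2$ and $0<\del<\del_1$.
\end{prop}
\begin{proof}
Here $C$ denotes constants depending only on $n,b,\eta$. Let $K>0$ be chosen below and set $T_0=\eta/(4K)$. Choose $L,\del_1$ so that $\del_1\sup|Db|\le1/2$, and so that both $f$ and $g$ satisfy \eqref{cone} for $\del<\del_1$. Fix such a $\del$ and $\lam>0$. Set
\begin{gather*}
z=y-x-\del b(x),\qquad \vartheta=\frac{|z|}\del+Kt,\\
\Psi(x,y,t)=\chi(\vartheta)+L\del(1+t)+\frac\lam{T_0-t}.
\end{gather*}
Here $\chi(s)$ is a multiple of $(s-3\eta/4)_+^3$, so large that $\chi(\eta)>\sup u^+-\inf u^-$ on $\R^n\times[0,T_0]$. We have $\chi(\vartheta)=0$ for $|z|\le\del\eta/2$ and $t<T_0$. Hence $\Psi$ is $C^2$, and it suffices to show that $u^+(x,t)-u^-(y,t)-\Psi\le0$ and let $\lam\to0$.

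Suppose not. Since $u^\pm$ have compact support, this function has a positive maximum at some $(x,y,t)$. There $|z|<\del\eta$. Therefore $t>0$ by \eqref{cone} for $g$, and $f^*(x)-f_*(y)\le L\del$. By the parabolic theorem on sums \cite[Theorem 8.3]{CIL}, for each $\ep>0$ there are symmetric matrices $X,Y$ with
\begin{equation}\label{matrix}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi+\ep(D^2\Psi)^2,
\end{equation}
where $D^2\Psi$ is the Hessian in $(x,y)$, such that the two viscosity inequalities give
\begin{equation}\label{visc}
K\chi'(\vartheta)+\frac\lam{T_0^2}\le H^*(-D_y\Psi,Y)-H_*(D_x\Psi,X).
\end{equation}

If $\chi'(\vartheta)=0$, then the first and second space derivatives of $\Psi$ vanish. Thus $X\le0\le Y$ and the right side of \eqref{visc} is nonpositive, which is impossible.

If $\chi'(\vartheta)>0$, then $|z|\ge\del\eta/2$. With $\nu=z/|z|$ and $P=I+\del Db(x)$, we have
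\[
D_x\Psi=-\frac{\chi'}\del P^T\nu,\qquad -D_y\Psi=-\frac{\chi'}\del\nu,\qquad |D_x\Psi|-|D_y\Psi|\le C\chi'.
\]
The angle between $\nu$ and $P^T\nu$ is at most $C\del$. We can thus choose orthonormal bases $(e_i)$ of $(P^T\nu)^\perp$ and $(e_i')$ of $\nu^\perp$ with $|e_i-e_i'|\le C\del$. Then $e_i'-Pe_i$ is orthogonal to $\nu$ and has length at most $C\del$. Along the line $s\mapsto(x+se_i,y+se_i')$, the first derivative of $|z|$ at $s=0$ is therefore zero, and the second is
\[
\frac{|e_i'-Pe_i|^2}{|z|}-\del\,\nu\cdot D^2b(x)[e_i,e_i]\le C\del.
\]
So the term containing $\chi''$ drops out, and the second derivative of $\Psi$ along this line is at most $C\chi'$. We apply \eqref{matrix} to $(e_i,e_i')$ and sum over $i$ to get
\[
\tr[\sig(P^T\nu)X]-\tr[\sig(\nu)Y]\le C\chi'+o(1)\quad\text{as }\ep\to0.
\]
Now \eqref{visc} yields $K\chi'+\lam/T_0^2\le C\chi'$, with $C$ independent of $K$. The choice $K=C$ gives a contradiction.
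\end{proof}

\subsection{The structure of jumps}\label{subsec:jump}
We call $(x_0,t_0)$ a \emph{jump point} if $0<t_0<T_0$ and
\[
\al:=u^+(x_0,t_0)>\beta:=u^-(x_0,t_0).
\]
At such a point we write $m=(\al+\beta)/2$ and $\mu=(\al-\beta)/8$.

\begin{lem}\label{lem:local}
Let $(x_0,t_0)$ be a jump point. After a rotation, there is a smooth graph $x_n=W(x')$ through $x_0$ with $\cM[W]=0$ and the following property. Both functions $u^\pm(x,t_0)$ tend to $\al$ as $x\to x_0$ within $\{x_n<W\}$, and to $\beta$ as $x\to x_0$ within $\{x_n>W\}$.
\end{lem}
\begin{proof}
Let $x_0=0$ and $v^\pm=u^\pm(\cdot,t_0)$. We have $b(0)\ne0$, since otherwise \eqref{shift} with $q=0$ gives $\al\le\beta$. Rotate so that $b(0)$ points in the negative $x_n$ direction, and set $\ell=4|b(0)|/\eta$. For $x$ near $0$, \eqref{shift} applies to all $q$ with $|q-b(0)|\le\eta/4$. Hence, for $x,y$ near $0$,
\begin{equation}\label{mono}
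v^+(x)\le v^-(y)+C|x-y|\quad\text{if }y_n<x_n-\ell|x'-y'|.
\end{equation}
Take $Q=\{|x'|\le r,\ |x_n|\le3\ell r\}$ so small that \eqref{mono} holds in $Q$ and $C\,{\rm diam}\,Q<2\mu$.

\emph{Step 1: Lipschitz envelopes of the level sets.}
Set $\tau_0=3\mu/M$. For $0\le\tau<\tau_0$, the compact sets
\[
F^+_\tau=\{x\in Q:v^+(x)\ge m+\mu+M\tau\},\quad F^-_\tau=\{y\in Q:v^-(y)\le m-\mu-M\tau\}
\]
both contain $0$. By \eqref{mono},
\begin{equation}\label{order}
y_n\ge x_n-\ell|x'-y'|\quad\text{for }x\in F_\tau^+,\ y\in F_\tau^-.
\end{equation}
For $\xi\in\R^{n-1}$, define
\[
w_1(\xi,\tau)=\max_{x\in F^+_\tau}\big(x_n-2\ell|x'-\xi|\big),\qquad
w_2(\xi,\tau)=\min_{y\in F^-_\tau}\big(y_n+2\ell|y'-\xi|\big).
\]
Both are $2\ell$-Lipschitz in $\xi$. The function $w_1$ is upper semicontinuous and nonincreasing in $\tau$, while $w_2$ is lower semicontinuous and nondecreasing in $\tau$. By \eqref{order} and $0\in F_\tau^\pm$,
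\[
w_1\le w_2,\qquad w_1(0,\tau)=w_2(0,\tau)=0.
\]

Let $D=\{|\xi|<r/5\}$, and let $x$ be a maximizer for $w_1(\xi,\tau)$ with $\xi\in D$. Comparing $x$ with the point $0$, and using \eqref{order} with $y=0$, we find
\[
2\ell|x'-\xi|-2\ell|\xi|\le x_n\le\ell|x'|.
\]
It follows that
\begin{equation}\label{near}
|x'|\le4|\xi|,\qquad|x_n|\le4\ell|\xi|,
\end{equation}
so $x$ is interior to $Q$. Suppose that $\phi$ touches $w_1$ from above at $(\xi,\tau)$. Then the graph of $(z',s)\mapsto\phi(z'+\xi-x',s)+2\ell|x'-\xi|$ touches $\{(z,s):z\in F^+_s\}$ from above at $(x,\tau)$. By Lemma \ref{lem:time} and (K3), $\phi_\tau\le\cM[\phi]$ at $(\xi,\tau)$. Thus $w_1$ is a subsolution of $w_\tau=\cM[w]$ in $D\times(0,\tau_0)$. In the same way, $w_2$ is a supersolution.

\emph{Step 2: the envelopes coincide.}
Modify the coefficients of $\cM$ for $|p|>2\ell+1$ to obtain an equation as in (K4). Test functions for $w_1,w_2$ have slope at most $2\ell$ at contact points, so $w_1,w_2$ remain a subsolution and a supersolution. Let $W$ be the solution in (K4) with data $w_1(\cdot,0)$. By the monotonicity in $\tau$, we have $w_1\le W\le w_2$ on the parabolic boundary. Since $W$ is classical, the same holds in $D\times(0,\tau_0)$. The three functions agree at $\xi=0$, so Lemma \ref{lem:smp} gives
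\[
w_1=W=w_2\quad\text{in }D\times(0,\tau_0).
\]
Hence $W$ is both nonincreasing and nondecreasing in $\tau$, and $|DW|\le2\ell$. Therefore $W=W(\xi)$ and $\cM[W]=0$.

\emph{Step 3: one-sided limits.}
Let $y$ be near $0$ with $y_n<W(y')$, and let $x$ be a maximizer for $w_1(y',\tau)$, where $0<\tau<\tau_0$. By \eqref{mono} and \eqref{near}, $v^-(y)\ge m+\mu+M\tau-C'|y|$. Letting $\tau\to\tau_0$ gives $v^-(y)\ge\al-C'|y|$. Since $v^-\le v^+$ and $v^+$ is upper semicontinuous, both functions tend to $\al$. The other side is symmetric.
\end{proof}

For a jump point, let $D$ be a ball around $x_0'$, let $J$ be an open interval around $t_0$, and set $O=\{x'\in D,\ |x_n-W(x')|<r\}$. If $D,J,r$ are small, Lemmas \ref{lem:time} and \ref{lem:local} and semicontinuity show that, in $O\times J$,
\begin{equation}\label{picture}
\begin{cases}
|u^\pm-\al|\le\mu&\text{for }x_n<W,\\
|u^\pm-\beta|\le\mu&\text{for }x_n>W,\\
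|u^+-\al|\le\mu,\quad|u^--\beta|\le\mu&\text{for }x_n=W.
\end{cases}
\end{equation}
In particular, $u^+-u^-$ is at least $6\mu$ on the graph and at most $2\mu$ off it.

\begin{lem}\label{lem:rate}
Let $(x_0,t_0)$ be a jump point. Then $u^+(\cdot,t_0)$ and $u^-(\cdot,t_0)$ are constant on the graph of $W$ near $x_0$. Moreover,
\[
\pl_tu^+(x_0,t_0)\le f^*(x_0),\qquad\pl_tu^-(x_0,t_0)\ge f_*(x_0)
\]
whenever these derivatives exist.
\end{lem}
\begin{proof}
Let $F=\sup_Of^*$, and shorten $J$ so that $|F||J|\le\mu$. Fix $t_1\in J$ and a point $x_1\in O$ on the graph. By \eqref{picture}, the set
\[
Z=\{(x,t)\in O\times J:u^+(x,t)-Ft\ge u^+(x_1,t_1)-Ft_1\}
\]
lies in $\{x_n\le W\}$. In $O\times J$, the function $u^+-Ft$ is a subsolution with zero source. So, by (K3),
\[
w(\xi,t)=\max\big\{W(\xi)-r/2,\ \sup\{x_n:(\xi,x_n,t)\in Z\}\big\}
\]
is an upper semicontinuous subsolution of $w_t=\cM[w]$ in $D\times J$. It lies below the stationary solution $W$ and touches it at $(x_1',t_1)$. By Lemma \ref{lem:smp}, $w=W$ at all earlier times. This means that
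\[
u^+(x_1,t_1)-u^+(x,s)\le F(t_1-s)
\]
for all $x,x_1\in O$ on the graph and all $s<t_1$ in $J$. Letting $s\uparrow t_1=t_0$ proves the constancy. Taking $x=x_1=x_0$ and shrinking $O$ proves the bound on $\pl_tu^+$. For $u^-$, argue in the same way with sublevel sets and $\inf_Of_*$.
\end{proof}

\begin{prop}\label{prop:sphere}
If $(x_0,t_0)$ is a jump point, then $x_0$ lies on a critical sphere $\Gam$. On $\Gam$ we have $u^+(\cdot,t_0)=\al$ and $u^-(\cdot,t_0)=\beta$. At each point of $\Gam$, both functions have the limit $\al$ from inside and $\beta$ from outside.
\end{prop}
\begin{proof}
The set $\Sigma=\{x:u^+(x,t_0)=\al,\ u^-(x,t_0)=\beta\}$ is bounded. By \eqref{picture} and Lemma \ref{lem:rate}, it coincides near each of its points with the graph given by Lemma \ref{lem:local}.

The set $\Sigma$ is also closed. Indeed, let $x_k\in\Sigma$ tend to $x$. By semicontinuity, $(x,t_0)$ is a jump point. By Lemma \ref{lem:local}, $u^+-u^-$ tends to zero at $x$ off the associated graph. So $x_k$ lies on that graph for large $k$, and Lemma \ref{lem:rate} gives $x\in\Sigma$.

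Thus $\Sigma$ is a smooth compact embedded hypersurface without boundary. The sum of its principal curvatures is $1$ when the side with the value $\al$ is regarded as the interior. By Alexandrov's theorem \cite{A}, a connected closed embedded hypersurface of constant mean curvature is a sphere. Hence the component $\Gam$ of $\Sigma$ through $x_0$ is a sphere of radius $n-1$, with the value $\al$ on its inner side.

It remains to check \eqref{critical}. If $x\in\Gam$ and $q\cdot\nu_\Gam(x)>0$, then $u^-(x+\del q,t_0)\to\beta$ as $\del\downarrow0$. By \eqref{shift}, no such $q$ lies in $\ol B(b(x),\eta/2)$. So $b\cdot\nu_\Gam<0$ on $\Gam$.

Next, let $j(t)=(u^+-u^-)(x_0,t)$, and let $(s,t_0]$ be the largest interval of this form in $(0,t_0]$ on which $j>0$. For each $t$ in it, the argument above gives a sphere through $x_0$ on which $u^\pm(\cdot,t)$ are constant. By \eqref{picture}, this sphere is locally independent of $t$, and so it equals $\Gam$. Lemma \ref{lem:rate} now applies at every point of $\Gam$ and gives
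\[
j'(t)\le\inf_\Gam f^*-\sup_\Gam f_*\quad\text{for a.e. }t\in(s,t_0).
\]
If $j(s)=0$, the right side must be positive, because $j$ is Lipschitz and $j(t_0)>0$. If $j(s)>0$, then $s=0$ and $g^*>g_*$ on $\Gam$. In that case $\Gam$ is one of the $\Gam_i$, since $g\in\cX_0$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem {\rm\ref{thm:general}}]
For $g\in\cX$ and $u^\pm=u^\pm[g]$, consider the property
\begin{equation}\label{P}
u^+(\cdot,t)\in\cX\qquad\text{and}\qquad u^-(\cdot,t)=\big(u^+(\cdot,t)\big)_*.
\end{equation}
It implies that $u^+(\cdot,t)=(u^-(\cdot,t))^*$, and that the two functions agree off the critical spheres. Proposition \ref{prop:sphere} gives \eqref{P} for $g\in\cX_0$ and $t<T_0$. Since $T_0$ does not depend on $g$, density and \eqref{contraction} extend this to all $g\in\cX$.

Now take $g=u_0$, and suppose that \eqref{P} holds at a time $t_1$. Set $\tilde g=u^+(\cdot,t_1)\in\cX$. By the extremal properties of $u^\pm[\tilde g]$,
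\[
u^-[\tilde g](\cdot,t)\le u^-(\cdot,t_1+t)\le u^+(\cdot,t_1+t)\le u^+[\tilde g](\cdot,t).
\]
For $t<T_0$, the two outer functions are the semicontinuous envelopes of each other. Hence the first and last inequalities are equalities, and \eqref{P} holds on $[t_1,t_1+T_0)$. By induction it holds for all times. As $u^\pm$ are semicontinuous in $(x,t)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main1}}]
For $f=c\mathbf 1_E$ we have $f^*=f$ and $f_*=c\mathbf 1_{\inter E}$. Cover $\pl E$ by finitely many balls $O_j$ in each of which $E$ is the region below a Lipschitz graph. Let $e_j$ be the corresponding downward unit vector. For some $\eta>0$, any nonzero step within $O_j$ in a direction $e_j+\xi$ with $|\xi|\le\eta$ takes points of $E$ into $\inter E$.

Choose $0\le\chi_j\in C_c^\infty(O_j)$ with $\sum\chi_j=1$ near $\pl E$, and set $b=\sum\chi_je_j$. For $x\in E$ near $\pl E$, the vector $\del(b(x)+\xi)$ is the sum of the steps $\del\chi_j(x)(e_j+\xi)$. Thus $x+\del(b(x)+\xi)\in\inter E$ for all small $\del>0$, uniformly in $x$ and $|\xi|\le\eta$. The same is clear for $x\in E$ away from $\pl E$. This proves (A1).

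The first condition in \eqref{critical} says that $\Gam\subset\pl E$. By invariance of domain, $\Gam$ is then a component of $\pl E$. The second says that $E$ is on its inner side. So (A2) holds and $\bigcup_i\Gam_i=\cS$.

By Theorem \ref{thm:general}, $u:=u^+$ is a solution with $u_*=u^-$. Part (ii) restates the extremal properties of $u^\pm$. Any solution $\tilde u$ satisfies $u^-\le\tilde u\le u^+$, so $\tilde u^*=u$. This proves (i).

For (iii), let $\Gam=\pl B(0,n-1)$ be a component of $\cS$. If a smooth function $\phi$, restricted to $\Gam$, has a local minimum, then $D\phi$ is normal there. Also, the tangential trace of $D^2\phi$ is at least $D\phi\cdot\nu_\Gam\ge-|D\phi|$, so $H_*(D\phi,D^2\phi)\le0$. Therefore $ct\mathbf 1_\Gam$ is a subsolution, and $u\ge ct$ on $\Gam$.

Choose $R>n-1$ such that $E$ does not meet $\{n-1<|x|\le R\}$. For $2t<R-n+1$, set $w=0$ on $\{n-1\le|x|\le R-2t\}$ and $w=ct$ elsewhere. On this annulus $f_*=0$. Its inner boundary is stationary for $V=\kappa+1$, and its outer boundary moves inward with speed $2\ge1+(n-1)/|x|$. Thus $w$ is a supersolution, and $u_*\le w=0$ on $\Gam$ for these times.
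\end{proof}

\begin{prop}\label{prop:example}
There is a compact set $E=\ol{\inter E}$ for which {\rm(C)}, with $u_0=0$, has a continuous solution different from the maximal one.
\end{prop}
\begin{proof}
Let $\Gam=\pl B(0,n-1)$. Choose a bounded sequence of distinct points $x_j$, with $d_j:=|x_j|-n+1\in(0,1/2)$, whose set of accumulation points is $\Gam$. Take $0<r_j\le d_j^2$ so small that the balls $\ol B(x_j,r_j)$ are disjoint. Let $E$ be the union of these balls and $\Gam$. Set
\[
v(x,t)=c\min\left\{t,\int_{|x-x_j|}^{r_j}\frac{s\,ds}{n-1-s}\right\}\quad\text{for }x\in\ol B(x_j,r_j),
\]
and $v=0$ elsewhere. Away from $\Gam$, this function is locally the solution for a single small ball \cite[Theorem 1.1(i)]{GMT}. On $\Gam$ we have $f_*=0$, and both viscosity inequalities hold because $0\le v\le C\,{\rm dist}(x,\Gam)^4$. So $v$ is a continuous solution which vanishes on $\Gam$. On the other hand, $u^+\ge ct\mathbf 1_\Gam$ as in the previous proof.
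\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:general} also applies to $V=\kappa$, with no driving force. The hypersurface $\Sigma$ in Proposition \ref{prop:sphere} would then be closed and minimal, which is impossible. In that case (A1) alone gives the comparison principle.
\end{rem}

\section{Trotter-Kato product formula}\label{sec:TK}
Let $g$ be bounded with compact support. The nucleation step is $S_1(\tau)g=g+c\tau\mathbf 1_E$. The propagation step is $S_2(\tau)g=u^+[g](\cdot,\tau)$, computed with zero source. The scheme of \cite{GMT} is
\begin{equation}\label{TK}
U^\tau(\cdot,t)=S_1(\tau)\big(S_2(\tau)S_1(\tau)\big)^{\lfloor t/\tau\rfloor}u_0.
\end{equation}

\begin{proof}[Proof of Corollary {\rm\ref{cor:TK}}]
Both steps preserve order. Hence $U^\tau$ lies between the schemes built from the approximations $(f_k,g_k)$ and $(f^k,g^k)$ of $(c\mathbf 1_E,u_0)$ in Section \ref{sec:well}. For these Lipschitz data the schemes converge locally uniformly to $u_k$ and $u^k$, by the theorem of Barles and Souganidis \cite{BS}; see \cite[Section 2]{GMOT}. Letting $\tau\to0$ and then $k\to\infty$, we find that both half-relaxed limits of $U^\tau$ lie between $u^-$ and $u^+$. These two functions equal $u$ off $\cS$.
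\end{proof}

\section{Barriers for the growth rate}\label{sec:frame}
From now on $n=2$, $u_0=0$, and $E$ is the polygon of Theorem \ref{thm:main2}, centered at $0$. As $u$ is proportional to $c$, we take $c=1$. Since $\cS=\emptyset$, Theorem \ref{thm:main1} lets us compare $u$ with any subsolution or supersolution.

\subsection{A family of convex curves}
By symmetry we work in the sector of polar angles $[0,a]$, in which $E=\{x_1\le d\}$. Let $\psi\in[0,a]$. We build a convex $C^1$ curve, parametrized by the angle $\varphi\in[0,a]$ of its outer normal, from two arcs which meet on $\pl E$ at $\varphi=\psi$.

The \emph{outer arc}, $0\le\varphi\le\psi$, has a prescribed radius of curvature $r(\varphi)>0$. It starts on the $x_1$-axis and ends at $(d,X)$, where $X=\int_0^\psi r\cos\varphi\,d\varphi$. The \emph{inner arc}, $\psi\le\varphi\le a$, is circular and ends on the other edge of the sector. Its radius $\rho$ is determined by
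\begin{equation}\label{rho}
\rho\sin(a-\psi)=d\sin a-X\cos a.
\end{equation}
The outer arc avoids $\inter E$, and the inner arc lies in $E$. By reflection we obtain the boundary of a convex body $K_\psi$. Note that $K_0$ is the inscribed disk of $E$. For $\psi=a$ we require $X=d\tan a$, and then $K_a\supset E$.

With $q=\cos(a-\varphi)/\cos a$, the support function of $K_\psi$ is
\[
h=\begin{cases}
\big(d+\int_\varphi^\psi r\sin\theta\,d\theta\big)\cos\varphi+\sin\varphi\int_0^\varphi r\cos\theta\,d\theta&\text{for }\varphi\le\psi,\\
\rho+(d-\rho\cos\psi)q&\text{for }\varphi\ge\psi.
\end{cases}
\]
We consider families $K_\psi$, $\psi_0\le\psi\le\psi_1$, for which $r(\varphi,\psi)$ and $\rho(\psi)$ are smooth and positive up to the endpoints. A dot denotes $\pl/\pl\psi$. On the outer and inner arcs, respectively,
\begin{align}
\dot h&=r(\psi,\psi)\sin\psi\cos\varphi+\cos\varphi\int_\varphi^\psi\dot r\sin\theta\,d\theta+\sin\varphi\int_0^\varphi\dot r\cos\theta\,d\theta,\label{hout}\\
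\dot h&=\rho q\sin\psi-\dot\rho\,(q\cos\psi-1).\label{hin}
\end{align}
These agree at $\varphi=\psi$, because $h$ and $h_\varphi$ do so for every $\psi$. On the inner arc, $q$ increases with $\varphi$ and $1\le q\cos\psi\le2$.

Suppose that $\dot h>0$ for $\psi>0$. Let $G$ be smooth, with $G'>0$ for $\psi>0$, and define
\[
v=-G(\psi)\ \text{ on }\pl K_\psi,\qquad p=G'/\dot h.
\]
Near $\pl K_\psi$, the signed distance to this curve is $C^1$ in $(x,\psi)$ with derivatives $(\nu,-\dot h)$, where $\nu$ is the outer normal. So $v$ is $C^1$ for $\psi>0$, and $Dv=-p\nu$.

\subsection{Lower and upper estimates}
\begin{lem}\label{lem:barrier}
Let $0<\gam<1$.
\begin{itemize}
\item[(i)] Suppose that $\psi_0=0$, that $p\le\ol p$ for a constant $\ol p$, and that all radii of curvature of $\pl K_{\psi_1}$ exceed $1$. If
\[
p(1-1/r)\ge\gam\ \text{ on outer arcs},\qquad\ol p\,(1/\rho-1)\le1-\gam\ \text{ on inner arcs},
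\]
then $\gam^-\ge\gam$.
\item[(ii)] Suppose that $\psi_1=a$, that $K_{\psi_0}\subset B(0,1)$ has radii of curvature at most $1$, and that $p$ extends continuously to $\pl K_{\psi_0}\cap\inter E$. If
\[
p(1-1/r)\le\gam\ \text{ on outer arcs},\qquad p(1/\rho-1)\ge1-\gam\ \text{ on inner arcs},
\]
then $\gam^+\le\gam$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that a smooth function $\zeta$, restricted to $\pl K_\psi$, has a local minimum at $x$, and that $D\zeta(x)=-p'\nu$ with $p'\ge0$. Differentiating twice along either arc through $x$, with curvature $k$, we get
\begin{equation}\label{test}
H_*(D\zeta,D^2\zeta)(x)\le p'(k-1).
\end{equation}
At a local maximum, the reverse inequality holds with $H^*$.

(i) Extend $v$ by $-G(0)$ in $K_0$ and by $-\infty$ outside $K_{\psi_1}$. Let $\zeta$ touch $v$ from above at a point of $\pl K_\psi$. Then $D\zeta=-p'\nu$, where $p'=p$ if $0<\psi<\psi_1$, $0\le p'\le\ol p$ if $\psi=0$, and $p'\ge p$ if $\psi=\psi_1$. Recall that $\pl K_0$ consists of inner arcs, and that $k<1$ on $\pl K_{\psi_1}$. In each case \eqref{test} gives $\gam+H_*\le\mathbf 1_E$. The same inequality is clear in $\inter K_0\subset E$.

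Therefore $\max\{\gam t+v+G(0),0\}$ is a subsolution with zero initial values, and $u\ge\gam t-C$ on $K_{\psi_1}$. This body contains a disk of radius greater than $1$, because its radii of curvature exceed $1$. Under $V=\kappa+1$, such a disk covers any given ball $\ol B(0,R)$ after a time $T_R$. As $u$ is a nonnegative supersolution with zero source, $u\ge\gam(t-T_R)-C$ on $\ol B(0,R)$.

(ii) Extend $v$ by $-G(a)$ outside $K_a$ and by $C-A|x|^2$ in $\inter K_{\psi_0}$. We choose $A$ so that $2A(1-|x|)\ge1$ on $K_{\psi_0}$, and then $C\ge A-G(\psi_0)$. The extension is bounded and lower semicontinuous, and $H^*(Dv,D^2v)\ge1$ in $\inter K_{\psi_0}$.

Let $\zeta$ touch $v$ from below at a point of $\pl K_\psi$. Then $D\zeta=-p'\nu$, where $p'=p$ if $\psi_0<\psi<a$. If $\psi=a$, then $0\le p'\le p$ and the point is on an outer arc. If $\psi=\psi_0$, then $p'\ge0$ and $k\ge1$, and moreover $p'\ge p$ in $\inter E$. In each case $\gam+H^*\ge\mathbf 1_{\inter E}$. Hence $\gam t+v+G(a)$ is a nonnegative supersolution, and $u\le\gam t+C'$.
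\end{proof}

\section{The growth rate of regular polygons}\label{sec:polygon}
In this section, the constants in $O(\cdot)$ and the constants $C,C'$ depend only on $N$.

\subsection{The onset of growth}
Set $\ep=d-\cos a$. There is a unique $\lam\in(0,1)$ such that
\begin{equation}\label{lam}
\int_0^a\frac{\cos\varphi}{1-\lam\cos\varphi}\,d\varphi=d\tan a,
\end{equation}
since the integral increases from $\sin a$ to $\infty$. Expanding it in $\lam$, we find
\begin{equation}\label{lam2}
\lam=\frac{2\tan a}{a+\sin a\cos a}\,\ep+O(\ep^2)\quad\text{as }\ep\to0.
\end{equation}

\begin{prop}\label{prop:1}
For all $d\in(\cos a,1)$,
\[
\gam^-\ge\frac{\lam\cos^3a}{(1-\lam\cos a)\sin^2a}.
\]
\end{prop}
\begin{proof}
Call the right side $\gam$. For $0\le\psi\le a$, take $r(\varphi)=1/(1-\lam\cos\varphi)$. The outer arcs are then pieces of a translating solution of $V=\kappa+1$. By \eqref{rho} and \eqref{lam},
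\[
\rho=\cos a\,\frac{\int_\psi^ar\cos\varphi\,d\varphi}{\int_\psi^a\cos(a-\varphi)\,d\varphi}.
\]
The ratio of the two integrands decreases in $\varphi$. So $\rho$ decreases from $\rho(0)=d$ to $\rho(a)=\cos^2a/(1-\lam\cos a)$. On outer arcs, $\dot h=r(\psi)\sin\psi\cos\varphi$. On inner arcs, $\dot h$ increases with $\varphi$ by \eqref{hin}. Hence $\dot h\ge r(\psi)\sin\psi\cos a$ everywhere.

Take $G'=\gam r(\psi)\sin\psi/\lam$. Then $p\le\ol p:=\gam/(\lam\cos a)$, and $p(1-1/r)=\gam$ on outer arcs. Moreover,
\[
\ol p\Big(\frac1\rho-1\Big)\le\ol p\Big(\frac1{\rho(a)}-1\Big)=\gam\,\frac{\sin^2a-\lam\cos a}{\lam\cos^3a}=1-\gam.
\]
Since $\rho(a)<1$, this also shows that $\gam<1$. The curve $\pl K_a$ has only outer arcs, and $r>1$ on them. Lemma \ref{lem:barrier}(i) gives the result.
\end{proof}

\begin{prop}\label{prop:2}
For small $\ep$, we have $\gam^+\le(1+C\sqrt\ep\,)\,\lam\cos^3a/\sin^2a$.
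\end{prop}
\begin{proof}
For $\psi_0:=a-\sqrt\ep\le\psi\le a$, take
\[
r=\frac1{1-\Lambda(\psi)\cos\varphi},\qquad\Lambda(\psi)=\lam\,\frac{\psi-\psi_0}{\sqrt\ep}.
\]
Then $r=1+O(\ep)$, $\dot r=O(\sqrt\ep)$ and $\ddot r=O(\ep)$. By \eqref{lam}, the right side of \eqref{rho} vanishes at $\psi=a$. Its first derivative is $-\cos^2a+O(\sqrt\ep)$, and its second derivative is bounded. Thus
\[
\rho=\cos^2a+O(\sqrt\ep),\qquad\dot\rho=O(1).
\]
By \eqref{hout}, $\dot h=\sin a\cos\varphi+O(\sqrt\ep)$ on outer arcs. Along an inner arc $q$ varies by $O(\ep)$. So \eqref{hin} and continuity at $\varphi=\psi$ give $\dot h=\sin a\cos a+O(\sqrt\ep)$ there.

Take $G'=(1+C'\sqrt\ep)\cos^3a/\sin a$ with $C'$ large. Since $1/\rho-1=\tan^2a+O(\sqrt\ep)$, we get $p(1/\rho-1)\ge1$ on inner arcs. On outer arcs,
\[
p(1-1/r)=p\Lambda\cos\varphi\le(1+C\sqrt\ep\,)\,\lam\cos^3a/\sin^2a.
\]
On $\pl K_{\psi_0}$ we have $r=1$ and $\rho<1$. Finally, $h=1+O(\ep)$ at $\psi=a$, and $\dot h$ is bounded below by a positive constant. So $h<1$ at $\psi=\psi_0$ for small $\ep$, and Lemma \ref{lem:barrier}(ii) applies.
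\end{proof}

\subsection{The approach to full speed}
\begin{prop}\label{prop:3}
For all $d\in(\cos a,1)$, we have $\gam^+<1$ and
\[
\frac{\gam^+}{1-\gam^+}\le\frac{3\tan a}{\sqrt{1-d^2}}.
\]
\end{prop}
\begin{proof}
Let $\gam\in(0,1)$ be the value which gives equality. For $0\le\psi\le a$, take circular outer arcs with $r=d\cos(a-\psi)/\cos a$. Then \eqref{rho} gives $\rho=d\cos\psi$. Since $\dot r\ge0$, we have $\dot h\ge r\sin\psi\cos\psi\ge d\sin\psi$ on outer arcs. On inner arcs,
\[
\dot h=d(2q\cos\psi-1)\sin\psi\in[d\sin\psi,3d\sin\psi].
\]
Take $G'=3(1-\gam)d\sin\psi/(1-d\cos\psi)$. On inner arcs, $p$ extends continuously to $\psi=0$, and $p(1/\rho-1)\ge(1-\gam)/\rho\ge1-\gam$. On outer arcs, $1-1/r\le r-1\le r-d\cos\psi\le\tan a\sin\psi$. Hence
\[
p(1-1/r)\le3(1-\gam)\tan a\,\frac{\sin\psi}{1-d\cos\psi}\le\frac{3(1-\gam)\tan a}{\sqrt{1-d^2}}=\gam.
\]
As $K_0$ is a disk of radius $d<1$, Lemma \ref{lem:barrier}(ii) applies.
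\end{proof}

\begin{prop}\label{prop:4}
For $d$ close to $1$, we have $\gam^-\ge1-C\sqrt{1-d}$.
\end{prop}
\begin{proof}
Set $\del=\sqrt{1-d}$ and $A=2+2\cot a$. For $0\le\psi\le\psi_1:=A\del$, take $r=1+\del$. Expanding \eqref{rho} and its derivative, we obtain
\[
\rho=1+\frac{\psi^2}2-\del\psi\cot a-\del^2+O(\del^3),\qquad\dot\rho=\psi-\del\cot a+O(\del^2).
\]
For small $\del$, it follows that $\dot\rho\le\psi$ and $\rho(\psi_1)=1+(A-1)\del^2+O(\del^3)>1$. On outer arcs, $\dot h=r\sin\psi\cos\varphi$. On inner arcs,
\[
\dot h\ge\rho q\sin\psi-\psi(q\cos\psi-1)=\psi\,(1+O(\del^2)).
\]
Thus $\dot h\ge\frac12\sin\psi$ everywhere. Take $G'=r^2\sin\psi/\del$. Then $p(1-1/r)\ge1$ on outer arcs, $p\le\ol p:=2r^2/\del$, and $\ol p\,(1/\rho-1)\le C\del$. We apply Lemma \ref{lem:barrier}(i) with $\gam=1-C\del$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main2}}]
Since $\gam^-\le\gam^+$, part (ii) follows from Propositions \ref{prop:1} and \ref{prop:2} and from \eqref{lam2}. It implies (i) for $d$ near $\cos a$. Propositions \ref{prop:3} and \ref{prop:4} give (i) for $d$ near $1$. On the remaining compact range of $d$, Propositions \ref{prop:1} and \ref{prop:3} keep $\gam^\pm$ away from $0$ and $1$.
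\end{proof}

\section{Conclusion}
For Lipschitz sources, (C) has a unique upper semicontinuous solution, and the Trotter-Kato scheme converges to it off the critical spheres. This confirms, for such sources, the expectation in \cite{GMT} that the maximal solution is the physical one. A critical sphere in $\pl E$ is the only obstruction to continuity and to the comparison principle. Without regularity of $E$, uniqueness can fail.

For regular polygons, the speed leaves $0$ linearly with an explicit slope, and it reaches $c$ with a square root singularity. We do not obtain a closed formula at intermediate sizes, nor the sharp constant at $d=1$. Our estimates hold for both $\gam^-$ and $\gam^+$, and we have neither used nor proved that these two numbers are equal.

\section{Appendix}
We include the form of the strong maximum principle used in Section \ref{sec:well}. The proof is a classical barrier argument; compare \cite{N}.

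\begin{lem}\label{lem:smp}
Let $A,B$ be smooth, with $A(p)$ positive definite for every $p$. Let $D$ be a ball and $J\subset(0,\infty)$ an open interval. Let $W$ be a smooth solution of \eqref{quasi} in $D\times J$, and let $w\le W$ be an upper semicontinuous viscosity subsolution. If $w=W$ at $(\xi_0,t_0)\in D\times J$, then $w=W$ in $D\times(J\cap(0,t_0))$. The same holds for a lower semicontinuous supersolution $w\ge W$.
\end{lem}
\begin{proof}
We treat subsolutions. Suppose that $w<W$ at $(\xi_1,s)$ with $s<t_0$. Let $\xi(t)$ be affine, with $\xi(s)=\xi_1$ and $\xi(t_0)=\xi_0$. For small $r>0$, the tube $T=\{|\xi-\xi(t)|\le r,\ s\le t\le t_0\}$ lies in $D\times J$, and $w<W$ on its bottom. Set
\[
\zeta=r^2-|\xi-\xi(t)|^2,\qquad W^\ep=W-\ep e^{-Kt}\zeta^2,
\]
where $0<\ep\le1$ and $K>0$. The quantities $DW^\ep$ and $D^2W$ are bounded in $T$, uniformly in $\ep$ and $K$. So there are $\theta,C>0$, independent of $\ep$ and $K$, such that
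\[
W^\ep_t-\tr[A(DW^\ep)D^2W^\ep]-B(DW^\ep)\ge\ep e^{-Kt}\big(K\zeta^2-C\zeta+\theta(r^2-\zeta)\big)
\]
in $T$. Fix $K$ so large that the right side is positive. For small $\ep$, we have $w\le W^\ep$ on the parabolic boundary of $T$, and hence in $T$. This contradicts $w(\xi_0,t_0)=W(\xi_0,t_0)$.
\end{proof}

\end{document}
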